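\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\hu}{\hat u}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
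\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Exact Asymptotics and Limit Shape for Isoperimetry]
{Exact Asymptotics and Limit Shape for Isoperimetry in the Large
Deviations Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu's large deviations principle gives the leading order of the
isoperimetric profile of a product manifold $\M^n$ at exponentially small
volumes, but it does not identify the minimizers. We identify them, up to a
vanishing fraction of their volume. The factor $\M$ is any closed weighted
manifold, with no curvature assumption, on which the nonlinear log-Sobolev
inequality has a unique nondegenerate extremizer at the given rate. We prove
that all minimizers converge to one explicit set, a typical set corrected by
a quadratic statistic. The correction never vanishes, and no set of the form
$\{\sum_if_i(x_i)\ge t\}$ has the right shape. We also compute the profile
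with relative error $o(1/n)$, which is the isoperimetric counterpart of the
Bahadur--Rao theorem. The hypothesis is generic, and the conclusions hold for
the hypercube at every exponential rate. The proof turns perimeter into
Fisher information with vanishing loss and solves the resulting Gaussian
fluctuation problem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The sets of least perimeter in a high power of a given space are known for
the Gaussian measure, where they are half-spaces, and for the Lebesgue
measure, where they are balls. For most other factors, exact answers exist
only in special ranges of volume. At exponentially small volumes, Yu
\cite{Yu1} found the leading order of the least perimeter and showed that it
is reached by the typical sets of information theory. The leading order does
not notice a change of volume by a factor $e^{o(n)}$, so it leaves open what
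the minimizers look like. That question is the subject of this paper.

Let $\M$ be a closed connected Riemannian manifold with a probability
measure $\nu=e^{-V}\mathrm{vol}$, where $V$ is smooth. Give $\M^n$ the
product metric and the measure $\nu_n=\nu^{\otimes n}$. We write
$\nu_n^+(A)$ for the weighted De Giorgi perimeter and
\[
I_n(a)=\inf\{\nu_n^+(A):\nu_n(A)=a\}
\]
for the isoperimetric profile. Minkowski content gives the same profile
\cite{ADG}. For $m=\rho\mu$, let $D(m\|\mu)=\int\rho\ln\rho\dd\mu$ and
$I(m\|\mu)=\int|\nabla\rho|^2/\rho\dd\mu$. Let $K_{LS}(\mu)$ be the best
constant in $I(m\|\mu)\ge2KD(m\|\mu)$, and let $L_\mu=\dv_\mu\nabla$ be the
weighted Laplacian. Finally, let $\breve\Theta$ be the largest convex
function with $I(m\|\nu)\ge\breve\Theta(D(m\|\nu))$ for all $m$. Under
nonnegative Bakry--\'Emery curvature, the theorem of \cite{Yu1} reads
\begin{equation}\label{eq:Yu}
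\big(I_n(a)/a\big)^2=n\breve\Theta(\alpha)+o(n),\qquad a=e^{-n\alpha}.
\end{equation}

\subsection{Main Results}

\subsubsection{Exact Asymptotics}
Our only assumption concerns a single factor.

\begin{condition}[Nondegenerate Extremizer]\label{cond}
There are $\lambda>0$ and a probability measure $\mu=e^u\nu$, with $u$ smooth
and nonconstant, such that $K:=K_{LS}(\mu)>\lambda$ and
\begin{equation}\label{eq:EL}
L_\mu u=\tfrac12(|\nabla u|^2-\theta)-\lambda(u-\alpha),
\qquad\text{where }\alpha=D(\mu\|\nu),\quad\theta=I(\mu\|\nu).
\end{equation}
\end{condition}

Equation \eqref{eq:EL} is the Euler--Lagrange equation of
$I(\cdot\|\nu)-2\lambda D(\cdot\|\nu)$. After an integration by parts it
gives, for every $m$,
\begin{equation}\label{eq:gs}
I(m\|\nu)-2\lambda D(m\|\nu)
=\theta-2\lambda\alpha+I(m\|\mu)-2\lambda D(m\|\mu).
\end{equation}
Thus $\mu$ is the only minimizer of this functional, its second variation is
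positive, and $\theta=\breve\Theta(\alpha)$.

Let $\cH$ be the Sobolev space $H^1(\mu)$ modulo constants, with
$\langle\phi,\psi\rangle=\int\nabla\phi\cdot\nabla\psi\dd\mu$. On $\cH$ put
$\sA=-L_\mu\ge K$ and $\sB=\sA-\lambda/2$. The function $\hu=u/\sqrt\theta$
is a unit vector of $\cH$. For $t\ge0$ define
\[
\hu_t=(\sB^2+t^2)^{-1}\hu,\qquad R(t)=\langle\hu,\hu_t\rangle,\qquad
v_t=\hu_t-R(t)\hu,
\]
and let
\[
\Xi=\frac2\pi\int_0^\infty\frac{t^2}{t^2+\lambda^2/4}
\ln\Big[\Big(t^2+\frac{\lambda^2}4\Big)R(t)\Big]\dd t\in(-\infty,0).
\]

\begin{thm}[Exact Asymptotics for Isoperimetry]\label{thm:profile}
Assume Condition \ref{cond}, and let $a=a_n$ satisfy
$\ln(1/a)=n\alpha+o(\sqrt n)$. Then
\begin{equation}\label{eq:main}
\Big(\frac{I_n(a)}a\Big)^2=n\theta+2\lambda\Big(\ln\frac1a-n\alpha\Big)
-\lambda\ln\frac{2\pi n\theta}\lambda+2\lambda+\Xi+o(1).
\end{equation}
\end{thm}

Given the ratio of perimeter to volume, \eqref{eq:main} determines the volume
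of a minimizer up to a factor $1+o(1)$, while \eqref{eq:Yu} determines it up
to $e^{o(n)}$.

\begin{example}[Half-Spaces and Balls]
The two classical cases are not compact, but they test the formula. For the
standard Gaussian measure, $\lambda=1$, $\sA\hu=\hu$ and $\Xi=0$. The right
side of \eqref{eq:main} becomes $2\ln\frac1a-\ln(4\pi\ln\frac1a)+2$, the
expansion for a half-space. For the Lebesgue measure on $\mathbb R$, we have
$\theta=\lambda$, $\sA\hu=2\lambda\hu$ and $\Xi=\lambda(\ln2-2)$. At
$a=e^{-n\alpha}$ the right side is $\lambda(n-\ln(\pi n))$, which is what
Stirling's formula gives for a ball.
\end{example}

\subsubsection{Limit Shape}
For a function $\phi$ on $\M$ and $x\in\M^n$, write
\[
Z(\phi)=\frac1{\sqrt n}\sum_{i=1}^n\Big(\phi(x_i)-\int\phi\dd\mu\Big),
\qquad
q(x)=\frac1\pi\int_0^\infty\frac{t^2}{R(t)}\,Z(v_t)^2\dd t.
\]

\begin{thm}[Limit Shape of Minimizers]\label{thm:shape}
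In the setting of Theorem \ref{thm:profile}, let
\[
A_n^*=\Big\{x\in\M^n:\sum_{i=1}^nu(x_i)-q(x)>
\ln\frac1{a\sqrt{n\theta}}+t_*\Big\},
\]
where $t_*$ is the constant defined before Lemma \ref{lem:riccati}. If
$\nu_n(A_n)=a$ and $\nu_n^+(A_n)\le(1+o(1/n))I_n(a)$, then
\[
\nu_n(A_n\triangle A_n^*)=o(a).
\]
In particular, this holds for every sequence of isoperimetric minimizers.
\end{thm}

So minimizers are asymptotically unique, and asymptotically invariant under
permutations of the factors. Without $q$, the set $A_n^*$ would be a typical
set of $\mu$. In the two classical cases $q=0$. On a closed manifold the
correction cannot be dropped, even if one allows all the
$\mathbf f$-coordinate half-spaces of \cite{Yu1}.

\begin{prop}\label{prop:nohalf}
There is $c>0$ such that, for large $n$, every set
$H=\{\sum_if_i(x_i)\ge t\}$ with measurable $f_i:\M\to\mathbb R$ satisfies
$\nu_n(H\triangle A_n^*)\ge ca$.
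\end{prop}

\subsubsection{The Hypercube and Generic Weights}
On the interval the extremizer is unique only up to reflection. The results
still hold, and no hypothesis is left to check.

\begin{thm}[Hypercube]\label{thm:cube}
Let $\M=[0,1]$ with the uniform measure, and let $\alpha>0$ be arbitrary.
There are $\lambda>\pi^2$ and a decreasing solution $u$ of \eqref{eq:EL}, with
$u'(0)=u'(1)=0$, for which the following hold whenever
$\ln(1/a)=n\alpha+o(\sqrt n)$. Here $\sA$ has Neumann boundary conditions.
\begin{enumerate}
\item The relative isoperimetric profile of $[0,1]^n$, which is also the
profile of the torus $(\mathbb R/2\mathbb Z)^n$, satisfies \eqref{eq:main}.
\item After reflections $x_i\mapsto1-x_i$ in some coordinates, any
isoperimetric regions $A_n\subseteq[0,1]^n$ of volume $a$ satisfy
$\nu_n(A_n\triangle A_n^*)=o(a)$.
\end{enumerate}
\end{thm}

For general $\M$, the measure $\nu$ itself minimizes $I-2\lambda D$ when
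$\lambda\le K_{LS}(\nu)$. Above that threshold our condition is generic.

\begin{prop}\label{prop:generic}
On every closed connected manifold, the pairs $(V,\lambda)$ satisfying
Condition \ref{cond} form an open dense subset of
$\{(V,\lambda):\lambda>K_{LS}(\nu)\}$ in the $C^\infty$ topology.
\end{prop}

We do not treat rates $\alpha$ at which $\breve\Theta$ is locally linear,
where several extremizers coexist, nor the regime of fixed volume. The
following question is also left open.

\begin{problem}
Under Condition \ref{cond}, is the minimizer exactly unique for large $n$?
\end{problem}

\subsection{Related Works}
\begin{itemize}\item\textbf{Isoperimetry}\end{itemize}
The closest work is \cite{Yu1} and its sequel \cite{Yu2}. The sequel gives a
shorter proof of \eqref{eq:Yu} and treats moderate deviations, again to
leading order and under nonnegative curvature. Exact minimizers in all
dimensions are known for Gaussian measures \cite{ST,Borell}, and for factors
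whose profile touches a Gaussian profile from above, at the contact volume
\cite{Barthe} and near it \cite{Yu3}. For the cube, see \cite{Hadwiger,Glaudo}
near volume $1/2$ and \cite{OpenAI} in dimension three. E.~Milman
\cite{Milman} proved that tubes around faces fail to solve the problem for
$n\ge10$. Theorem \ref{thm:cube} says what replaces them at exponentially
small volumes.

\begin{itemize}\item\textbf{Exact Asymptotics}\end{itemize}
Bahadur and Rao \cite{BR} found the prefactor in Cram\'er's theorem, and
Bolthausen \cite{Bolthausen} obtained determinants for nonlinear functionals
of sums. In those results the set or the functional is given, whereas here it
is the unknown. The operator square root in Lemma \ref{lem:riccati} has the
same form as in Bogoliubov's theory of the Bose gas \cite{LNSS}.

\begin{itemize}\item\textbf{Log-Sobolev Inequalities}\end{itemize}
Extremizers on compact manifolds were studied by Rothaus \cite{Rothaus}, and
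in the Gaussian case by Carlen \cite{Carlen}. Our first localization step
uses the semigroup methods of Ledoux \cite{Ledoux} and Bakry--Ledoux
\cite{BL}. Section \ref{sec:mf} lifts the Gaussian case of Caffarelli's
contraction \cite{Caffarelli} to $\M^n$ and combines it with a bounded
perturbation argument in the style of Holley--Stroock \cite{HS}. Uniform
log-Sobolev constants for mean-field measures are studied in
\cite{Wang,DGR}; we do not use those results.

\subsection{Proof Idea and Paper Organization}
We take $\mu^{\otimes n}$ as the reference measure. The restriction of
$\nu_n$ to a nearly optimal set then lives in a very thin layer around a level
set of $\sum_iu(x_i)$. We spread this layer to width $\eps$ along the
gradient flow of $\sum_iu(x_i)$. The perimeter of the set bounds the
log-Sobolev deficit of the resulting density, and the loss vanishes with
$\eps$. The least deficit among densities of width $\eps$ is the value of a
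Gaussian problem with a rank-one potential. That value produces $\Xi$, and
the optimizer produces $q$.

Section \ref{sec:gauss} solves the Gaussian problem, and Section
\ref{sec:mf} transfers it to $\M^n$. Section \ref{sec:per} converts perimeter
into Fisher information. Section \ref{sec:together} deduces the lower bound
and the limit shape. The upper bound is proved in Section \ref{sec:upper},
using only Section \ref{sec:gauss}. Appendices A--C contain the proofs of
Theorem \ref{thm:cube} and Propositions \ref{prop:nohalf} and
\ref{prop:generic}.

\section{From Log-Sobolev to Gaussian Fluctuations}\label{sec:gauss}

\subsection{Notation and Preliminaries}
Let $\mu_n=\mu^{\otimes n}$, $\dv=\dv_{\mu_n}$ and $\cL=L_{\mu_n}$. Integrals
over $\M^n$ are taken against $\mu_n$ unless another measure is shown. For
$G\ge0$, put $\cI(G)=\int|\nabla G|^2/G$ and
$\Ent G=\int G\ln(G/\int G)$. For a probability density $G$, let $\E_G$
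denote expectation under $G\mu_n$. By tensorization,
\begin{equation}\label{eq:LSI}
\cI(G)\ge2K\Ent G.
\end{equation}
We need this with $K$ in place of $\lambda$ at three points only, marked
$(\ast)$. The symbol $o(\cdot)$ refers to $n\to\infty$ with all other
parameters fixed. The symbol $o_\eps(1)$ denotes a quantity that vanishes when
first $n\to\infty$ and then $\eps\to0$.

Put
\[
T=\sum_iu(x_i)-\ln\frac1{a\sqrt{n\theta}},\qquad
c_n=\ln\frac1{a\sqrt{n\theta}}-n\alpha=o(\sqrt n),\qquad
h^2=n\theta+2\lambda c_n .
\]
Then $T=\sqrt{n\theta}\,Z(\hu)-c_n$, and by \eqref{eq:EL},
\begin{equation}\label{eq:T}
\nu_n=a\sqrt{n\theta}\,e^{-T}\mu_n,\qquad
\cL T=\tfrac12(|\nabla T|^2-h^2)-\lambda T .
\end{equation}
With $\Gamma=\Xi+2\lambda-\lambda\ln(2\pi/\lambda)$, Theorem
\ref{thm:profile} says that $2h(I_n(a)/a-h)\to\Gamma$.

Let $(\phi_j)$ be an orthonormal basis of $\cH$ with
$\sA\phi_j=\lambda_j\phi_j$. Fix $l$ so large that
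$\sum_j\lambda_j^{-l}\|\phi_j\|_{C^3}^2<\infty$, where each $\phi_j$ is taken
with mean zero. Define
\[
r^2=\sum_j\lambda_j^{-l}Z(\phi_j)^2,\qquad\|\phi\|_*=\|\sA^{l/2}\phi\|,
\qquad\text{so that }|Z(\phi)|\le\|\phi\|_*\,r.
\]
The function $r$ is the norm of a normalized sum of bounded, independent,
centered vectors in a Hilbert space. It is $C/\sqrt n$-Lipschitz in each
coordinate and $C$-Lipschitz on $\M^n$. Hoeffding's inequality gives
$\int e^{r^2/C}\le2$. Hence, by the entropy inequality,
\begin{equation}\label{eq:r}
\E_Gr^2\le C(1+\Ent G)\quad\text{for every probability density }G.
\end{equation}
For smooth $\phi$ and $\psi$,
\begin{equation}\label{eq:Z}
\begin{gathered}
\cL Z(\phi)=-Z(\sA\phi),\qquad\|\nabla^2Z(\phi)\|=O(n^{-1/2}),\\
\nabla Z(\phi)\cdot\nabla Z(\psi)=\langle\phi,\psi\rangle+O(r/\sqrt n),
\end{gathered}
\end{equation}
where $\|\cdot\|$ is the operator norm. Set
\[
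\tau=T/h,\qquad Y=\nabla\tau,\qquad y=|Y|,\qquad w=\dv Y,\qquad
\kappa=\langle\hu,\sA\hu\rangle.
\]
From \eqref{eq:T} and \eqref{eq:Z} we get
\begin{equation}\label{eq:Y}
\begin{gathered}
y^2=1+\frac2h(w+\lambda\tau),\qquad
Y\cdot\nabla w=-\kappa+O\Big(\frac{1+r}h\Big),\\
|\tau|+|w|\le C(1+r),\qquad y+|\nabla w|+h\|\nabla Y\|\le C.
\end{gathered}
\end{equation}

Call a symmetric operator $\sS$ on $\cH$ \emph{smoothing} if its entries
$\sS_{ij}$ in the basis $(\phi_j)$ decay faster than every power. Put
$Z[\sS]=\sum_{i,j}\sS_{ij}Z(\phi_i)Z(\phi_j)$. If $\sS_k$ is the compression
of $\sS$ to $\mathrm{span}(\phi_1,\dots,\phi_k)$, then
\begin{equation}\label{eq:rank}
|Z[\sS]-Z[\sS_k]|\le\eta_kr^2,\qquad\eta_k\to0\ \text{ as }k\to\infty.
\end{equation}
Under $\mu_n$, the field $Z$ converges to the Gaussian field with covariance
$\langle\phi,\sA^{-1}\psi\rangle$. We write $\E_\gamma$ for its expectation,
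and $p_0$ for the density at $0$ of the Gaussian variable $Z(\hu)$.

\subsection{Volumes}
We use Stone's local limit theorem \cite{Stone}. It states that if $S_n$ is a
sum of $n$ i.i.d.\ centered vectors in $\mathbb R^d$ with finite variance,
whose characteristic function has modulus less than $1$ away from the origin,
then for each cube $U$,
\[
n^{d/2}\,\mathbb P(S_n\in z+U)-|U|\,\gamma(z/\sqrt n)\to0
\quad\text{uniformly in }z,
\]
where $\gamma$ is the limiting Gaussian density. Since $\M$ is connected,
this applies to any smooth functions of $x_i\sim\mu$ that are linearly
independent modulo constants.

\begin{lem}\label{lem:vol}
Let $\sS\ge0$ be smoothing, let $Q=\frac12Z[\sS]$, and define $t_Q$ by
$e^{t_Q}=p_0\E_\gamma[e^{-Q}\mid Z(\hu)=0]$. If $t_n\to t$, then
\[
\nu_n\{T-Q>t_n\}=(e^{t_Q-t}+o(1))\,a .
\]
Under $\nu_n$ conditioned on this set, the mean of $T-Q$ tends to $t+1$. Each
moment of $r$ and $T$ is eventually bounded by a constant that depends on $Q$
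and $t$ only through a bound for $|t|+|t_Q|$.
\end{lem}

\begin{proof}
Split the coordinates into two halves. Then $r$ is at most the sum of the
contributions of the two halves. Given one half, the Berry--Esseen theorem
for the other shows that $T$ lies in a given unit interval with probability
$O(n^{-1/2})$. Therefore
\begin{equation}\label{eq:anti}
\sqrt n\int(1+r)^p\,\one_{\{s\le T\le s+1\}}\le C_p\qquad(s\in\mathbb R).
\end{equation}
By Stone's theorem, $\sqrt{n\theta}$ times the law of
$(T,Z(\phi_1),\dots,Z(\phi_k))$ under $\mu_n$ converges vaguely. The limit is
the product of $p_0\dd s$ and the Gaussian law conditioned on $Z(\hu)=0$. Now
insert the first formula of \eqref{eq:T}. Since $Q\ge0$, we have $T>t_n$ on
the set. So \eqref{eq:anti} controls the tails, and with \eqref{eq:rank} it
lets us send $k\to\infty$. The volume divided by $a$ tends to
$p_0\E_\gamma[\int_{t+Q}^\infty e^{-s}\dd s\mid Z(\hu)=0]=e^{t_Q-t}$. The other
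assertions follow in the same way.
\end{proof}

\subsection{The Gaussian Problem}
Every Sobolev norm of $\hu_t$ is $O((1+t)^{-2})$. The function $v_t$ is the
projection of $\hu_t=t^{-2}(\hu-\sB^2\hu_t)$ onto $\hu^\perp$, so every
Sobolev norm of $v_t$ is $O((1+t)^{-4})$. Also $R(t)=t^{-2}+O(t^{-4})$. Hence
$\Xi$ is finite, and Lemma \ref{lem:vol} applies to $q$. We define $t_*=t_q$.

For small $\eps>0$, put $\beta=\eps^{-4}-\lambda\eps^{-2}$ and
\begin{equation}\label{eq:S}
\sS=\sqrt{\sB^2+\beta\,\hu\otimes\hu}-\sB
=\frac2\pi\int_0^\infty\frac{\beta t^2}{1+\beta R(t)}\,
\hu_t\otimes\hu_t\dd t .
\end{equation}
The second expression follows from
$\sqrt x=\frac2\pi\int_0^\infty(1-\frac{t^2}{x+t^2})\dd t$ and the resolvent
formula for a rank-one perturbation. It shows that $\sS$ is nonnegative and
smoothing. From now on
\[
\sC=\sA+\sS,\qquad Q=\tfrac12Z[\sS],\qquad
\cZ=\E_\gamma e^{-Q}=\det(1+\sA^{-1}\sS)^{-1/2},
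\]
and $\cE=2\tr\sS+2\lambda\ln\cZ$.

\begin{lem}\label{lem:riccati}
The following hold.
\begin{enumerate}
\item For fixed $\eps$,
\[
2\cL Q-|\nabla Q|^2+2\lambda Q+\beta Z(\hu)^2
=2\tr\sS+O\big((1+r)^3/\sqrt n\big).
\]
\item $\|\sC\hu-\eps^{-2}\hu\|_*\to0$ as $\eps\to0$.
\item $t_Q=\ln\cZ-\frac12\ln(2\pi\eps^2)+o_\eps(1)=t_*+o_\eps(1)$.
\item $\cE=\Gamma+2\eps^{-2}+\lambda\ln(2\pi\eps^2)-4\lambda+o_\eps(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The definition of $\sS$ gives
\begin{equation}\label{eq:ric}
\sA\sS+\sS\sA+\sS^2-\lambda\sS=\beta\,\hu\otimes\hu .
\end{equation}
By \eqref{eq:Z}, up to the stated error, $2\cL Q=2\tr\sS-Z[\sA\sS+\sS\sA]$
and $|\nabla Q|^2=Z[\sS^2]$. This proves (1).

(2) We have $(\sC-\lambda/2)^2=\sB^2+\beta\hu\otimes\hu$ and
$(\eps^{-2}-\lambda/2)^2=\beta+\lambda^2/4$. The difference of these two
operators, applied to $\hu$, is $(\sB^2-\lambda^2/4)\hu$, which does not
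depend on $\eps$. By the spectral theorem,
$\|\sC\hu-\eps^{-2}\hu\|=O(\eps^2)$. By \eqref{eq:S}, the component of
$\sS\hu$ orthogonal to $\hu$ is
$\frac2\pi\int\frac{\beta R}{1+\beta R}t^2v_t\dd t$. This converges in the
norm $\|\cdot\|_*$ as $\eps\to0$, so the convergence to zero holds in that
norm too.

(3) Tilting the Gaussian field by $e^{-Q}/\cZ$ changes its covariance to
$\sC^{-1}$. Hence $e^{t_Q}=\cZ(2\pi\langle\hu,\sC^{-1}\hu\rangle)^{-1/2}$. By
the proof of (2), $\langle\hu,\sC^{-1}\hu\rangle=\eps^2(1+O(\eps^2))$. On
$\{Z(\hu)=0\}$, formula \eqref{eq:S} shows that $Q$ increases to $q$ as
$\eps\to0$. Thus $t_Q\to t_*$.

(4) Differentiate \eqref{eq:ric} in $\beta$, multiply by $\sC^{-1}$, and take
the trace. This gives
\[
\frac{\mathrm d\cE}{\mathrm d\beta}=2\tr\dot\sS-\lambda\tr(\sC^{-1}\dot\sS)
=\langle\hu,\sC^{-1}\hu\rangle
=\frac2\pi\int_0^\infty\frac{t^2}{t^2+\lambda^2/4}\,
\frac{R}{1+\beta R}\dd t .
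\]
The last step uses
$(\sqrt x+\lambda/2)^{-1}=\frac2\pi\int_0^\infty
\frac{t^2\dd t}{(t^2+\lambda^2/4)(t^2+x)}$. Therefore
\[
\cE=\frac2\pi\int_0^\infty\frac{t^2}{t^2+\lambda^2/4}\ln(1+\beta R)\dd t .
\]
If $R$ is replaced by $R_0=(t^2+\lambda^2/4)^{-1}$, the right side equals
$2(\eps^{-2}-\lambda)+\lambda\ln(\lambda\eps^2)$. The difference between the
two integrals tends to $\Xi$ by dominated convergence, because
$|\ln\frac{1+\beta R}{1+\beta R_0}|\le|\ln\frac R{R_0}|=O((1+t)^{-2})$.
\end{proof}

\section{From Gaussian Fluctuations to a Sharp Deficit Bound}\label{sec:mf}

Define
\[
\cF(G)=\cI(G)-2\lambda\Ent G+\beta\int\tau^2G,\qquad G^\eps=e^{-Q}/\cZ .
\]
The central limit theorem and \eqref{eq:rank} give $\int G^\eps\to1$.

\begin{prop}\label{prop:mf}
Fix $\eps$. If $G=G_n$ are probability densities with $\cI(G)=O(1)$, then
\[
\cF(G)\ge\cE+(K-\lambda)\|G-G^\eps\|_1^2-o(1).
\]
\end{prop}

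\begin{proof}
\emph{Step 1: Localization.} Take smooth nonnegative functions
$\varphi_1,\varphi_2$ of $r/\varrho$ with $\varphi_1^2+\varphi_2^2=1$, such
that $\varphi_1=1$ for $r\le\varrho$ and $\varphi_1=0$ for $r\ge2\varrho$.
Put $G_i=\varphi_i^2G$ and $m_1=\int G_1$. By \eqref{eq:r} and
\eqref{eq:LSI}, $m_1\ge1-C/\varrho^2$. We have
\[
\cI(G)=\cI(G_1)+\cI(G_2)-4\int(|\nabla\varphi_1|^2+|\nabla\varphi_2|^2)G .
\]
Moreover, $\Ent$ is subadditive and $\cF(G_2)\ge0$. Hence
$\cF(G)\ge\cF(G_1)-C/\varrho^2$.

Write $G_1=FG^\eps$ and
\[
\cI_1=\int\frac{|\nabla F|^2}F\,G^\eps,\qquad
\mathcal D_1=\int G_1\ln\frac F{m_1}.
\]
Integration by parts gives
\[
\cF(G_1)=\cI_1-2\lambda\mathcal D_1+2\lambda m_1\ln\cZ
+\int(2\cL Q-|\nabla Q|^2+2\lambda Q+\beta\tau^2)\,G_1 .
\]
On $\{r\le2\varrho\}$ we have $\tau=Z(\hu)+o(1)$. So Lemma
\ref{lem:riccati}(1) yields
\begin{equation}\label{eq:F1}
\cF(G_1)=\cI_1-2\lambda\mathcal D_1+m_1\cE+o(1).
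\end{equation}

\emph{Step 2: A contraction.} We claim that
$\cI_1\ge2K\mathcal D_1-o(1)$. Fix $k$, and let
$z=(Z(\phi_1),\dots,Z(\phi_k))$. Let $\sA_k\le\sC_k$ be the compressions of
$\sA$ and $\sC$. The matrix
\[
\mathsf M=\sC_k^{-1/2}(\sC_k^{1/2}\sA_k\sC_k^{1/2})^{1/2}\sC_k^{-1/2}
\]
satisfies $\mathsf M\sC_k\mathsf M=\sA_k$. It also satisfies
$0<\mathsf M\le1$, because the square root is operator monotone. Put
$\mathsf N=\ln\mathsf M\le0$. Let $\Psi$ be the time-one map of the vector
field $X=\nabla(\frac12z\cdot\mathsf Nz)$ on $\M^n$.

Since $|X|\le Cr$, the function $r$ stays bounded on trajectories that end in
$\{r\le2\varrho\}$. Along these trajectories, \eqref{eq:Z} gives, with errors
$O(n^{-1/2})$,
\[
\dot z=\mathsf Nz,\qquad\dv X=\tr\mathsf N-\mathsf Nz\cdot\sA_kz,\qquad
\nabla X=\sum_{i,j}\mathsf N_{ij}\nabla z_i\otimes\nabla z_j\le0 .
\]
Therefore $\|\mathrm d\Psi\|\le1+o(1)$ there. The density of $\Psi_*\mu_n$ on
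$\{r\le2\varrho\}$ is the exponential of minus the integral of $\dv X$ along
the trajectory. It equals
\[
(1+o(1))\,(\det\mathsf M)^{-1}e^{-z\cdot\sS_kz/2}.
\]
Here $(\det\mathsf M)^{-2}=\det\sC_k/\det\sA_k$. By \eqref{eq:rank}, the
ratio of this density to $G^\eps$ tends to $1$ uniformly on
$\{r\le2\varrho\}$, as $n\to\infty$ and then $k\to\infty$.

Now apply \eqref{eq:LSI} to $F\circ\Psi$ $(\ast)$ and change variables. The
quantities $\cI_1$ and $\int|F\ln F|\,G^\eps$ are bounded. So replacing
$\Psi_*\mu_n$ by $G^\eps\mu_n$ causes an error that vanishes in the same
double limit. This proves the claim.

By the claim, \eqref{eq:F1} and Pinsker's inequality,
\[
\cF(G)\ge m_1\cE+(K-\lambda)\,m_1\|G_1/m_1-G^\eps\|_1^2-C/\varrho^2-o(1).
\]
Let $n\to\infty$ and then $\varrho\to\infty$.
\end{proof}

\section{From Perimeter to Fisher Information}\label{sec:per}

Put
\[
\Lambda_n=\inf\{\nu_n^+(A)/\nu_n(A):0<\nu_n(A)\le a\}.
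\]
Proposition \ref{prop:upper} below shows that
$2h(\Lambda_n-h)\le\Gamma+o(1)$. Throughout this section, $A=A_n$ is a
sequence of sets with
\begin{equation}\label{eq:almost}
0<\nu_n(A)\le a,\qquad\nu_n^+(A)/\nu_n(A)\le\Lambda_n+o(1/h).
\end{equation}

The Bakry--\'Emery curvatures of $\nu_n$ and $\mu_n$ are bounded below,
independently of $n$. Hence the heat semigroup $P_t$ of either measure
satisfies the following standard estimates for $t\le1$
\cite{BGL,BL,Ledoux}. Norms and perimeter refer to the same measure, $g>0$ in
\eqref{eq:h2}, and $I_{\mathrm G}$ is the Gaussian isoperimetric profile.
\begin{align}
|\nabla P_tg|&\le e^{Ct}P_t|\nabla g|,\qquad
\|P_tg-g\|_1\le C\sqrt t\,\|\nabla g\|_1,\label{eq:h1}\\
|\nabla\ln P_tg|^2&\le e^{Ct}t^{-1}\ln(\sup g/P_tg),\label{eq:h2}\\
\|I_{\mathrm G}(P_t\one_A)\|_1&\le e^{Ct}\sqrt{2t}\ \mathrm{Per}(A).
\label{eq:h3}
\end{align}
Estimate \eqref{eq:h2} follows from the reverse local log-Sobolev inequality,
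and extends to indicators by approximation. Estimate \eqref{eq:h3} follows
from the local Bobkov inequality of \cite{BL}.

\subsection{Step 1: Concentration}

\begin{lem}\label{lem:macro}
We have $\ln(a/\nu_n(A))=o(n)$, and $r/\sqrt n\to0$ in probability under
$\nu_n(\cdot\mid A)$.
\end{lem}

\begin{proof}
Use the semigroup of $\nu_n$ at time $t=n^{-1/2}$. Put
\[
F=P_t\one_A,\qquad\sigma=F\nu_n/\nu_n(A),\qquad
\xi=h^{-1}\sqrt{t^{-1}\ln(1/F)}.
\]
Recall that $I_{\mathrm G}(x)\sim x\sqrt{2\ln(1/x)}$ as $x\to0$, and note that
$th^2\to\infty$. So \eqref{eq:h3} gives $\E_\sigma\xi\le1+o(1)$. By
\eqref{eq:h2}, $|\nabla\ln F|\le(1+o(1))h\xi$ and $|\nabla\xi|\le C$.

Fix $b,\eta>0$ and suppose that $\sigma(\xi\le b)$ is bounded below along a
subsequence. Let $\varphi$ be a smooth nonincreasing function, equal to $1$
on $[0,b]$ and to $0$ beyond $b+\eta$. Let $m$ be the probability measure
proportional to $\varphi(\xi)^2\sigma$. Then
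\[
I(m\|\nu_n)\le(b+\eta+o(1))^2h^2,\qquad
D(m\|\nu_n)\ge\ln(1/\nu_n(A))-O(\sqrt n).
\]
The $n$-fold version of \eqref{eq:gs} and \eqref{eq:LSI} $(\ast)$ give
\begin{equation}\label{eq:macro}
2(K-\lambda)D(m\|\mu_n)+2\lambda\ln\frac a{\nu_n(A)}
\le\big((b+\eta)^2-1\big)n\theta+o(n).
\end{equation}
The left side is nonnegative and $\eta$ is arbitrary, so $b\ge1$. Together
with $\E_\sigma\xi\le1+o(1)$, this shows that $\xi\to1$ in
$\sigma$-probability.

Now take $b=1+\eta$, so that $m$ is within $o(1)$ of $\sigma$ in total
variation. By \eqref{eq:macro} and \eqref{eq:r}, both $\ln(a/\nu_n(A))$ and
$\E_mr^2$ are at most $C\eta n+o(n)$. Letting $\eta\to0$ proves the first
assertion, and the second with $\sigma$ in place of $\nu_n(\cdot\mid A)$. The
measure $\sigma$ is obtained from $\nu_n(\cdot\mid A)$ by running the
diffusion for time $t$. This moves a point by $O(\sqrt{nt})=o(\sqrt n)$ in
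mean square, and $r$ is Lipschitz.
\end{proof}

\subsection{Step 2: Cutting Off Atypical Points}
Choose $\delta=\delta_n\to0$ so slowly that $\delta\ge n^{-1/4}$,
$\ln(a/\nu_n(A))\le\delta n$, and
$\nu_n(r>\delta\sqrt n/2\mid A)=o(\delta)$. Let $\varphi$ be a smooth cutoff
function of $r/(\delta\sqrt n)$, equal to $1$ on $[0,1/2]$ and to $0$ beyond
$1$. The total variations of $\varphi^2\one_A$ and $(1-\varphi^2)\one_A$ with
respect to $\nu_n$ add up to at most $\nu_n^+(A)+o(\nu_n(A)/h)$. By the
coarea formula, the second is at least
$\Lambda_n\int_A(1-\varphi^2)\dd\nu_n$. So the ratio of total variation to
integral for $\varphi^2\one_A$ is at most $\Lambda_n+o(1/h)$.

Let $\chi=\varphi^2P_t\one_A$, where $P_t$ is the semigroup of $\nu_n$. For
each $n$ we take $t$ so small that
\[
\mathsf p:=\frac{\int|\nabla\chi|\dd\nu_n}{\int\chi\dd\nu_n}
\le\Lambda_n+o(1/h),\qquad
\int\big(|\chi-\one_A|+|\chi\ln\chi|\big)\dd\nu_n=o(\nu_n(A)).
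\]
Define
\[
\ell=\ln\frac a{\int\chi\dd\nu_n}\ge0,\qquad
f=e^\ell\sqrt{n\theta}\,\chi e^{-T},\qquad
\Delta=2h(\mathsf p-h)\le\Gamma+o(1).
\]
Then $f$ is a probability density with respect to $\mu_n$. It is supported in
$\{r\le\delta\sqrt n\}$, and $f\le e^{C\delta n}$. Within any bounded distance
of its support, \eqref{eq:Y} gives
\[
y=1+O(\delta),\qquad Y\cdot\nabla w=-\kappa+O(\delta),\qquad
|w\tau|+\tau^2\le C\delta|T| .
\]

\subsection{Step 3: An Identity for the Perimeter}
Put $\zeta=\nabla f+hfY$, so that $\int|\zeta|=\mathsf p$. The tilt of the
boundary relative to $\hat Y=Y/y$ is measured by
\[
\mathsf x=h(|\zeta|-\hat Y\cdot\zeta)\ge0,\qquad\cX=\int\mathsf x .
\]
All error terms will be compared with
\[
\cB=1+\cX+\E_f(r^2+|T|).
\]
We have $\int\hat Y\cdot\zeta=\E_f(hy-\dv\hat Y)$. By \eqref{eq:Y},
\[
hy-\dv\hat Y=h+\frac{h(y-1)^2}{2y}+\frac{\lambda\tau}y
+\frac{Y\cdot\nabla y}{y^2}.
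\]
Also by \eqref{eq:Y}, $h(y-1)=2(w+\lambda\tau)/(y+1)$ and
$hY\cdot\nabla y=\lambda-\kappa+O(\delta)$. Therefore
\begin{equation}\label{eq:A}
\Delta=2\cX+\E_fw^2+2\lambda\E_fT+2\lambda-2\kappa+o(\cB).
\end{equation}

\subsection{Step 4: Spreading Along the Flow}
Let $k(s)$ be the probability density proportional to
$\psi(s)^2e^{-s^2/2\eps^2}$. Here $\psi$ is a fixed smooth even cutoff,
supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Up to errors
exponentially small in $\eps^{-2}$, the density $k$ has variance $\eps^2$,
Fisher information $\cI(k)=\eps^{-2}$, and differential entropy
$\mathsf H(k)=\frac12\ln(2\pi e\eps^2)$.

Let $\Phi_s$ be the flow of $Y$. Its Jacobian with respect to $\mu_n$ is
$J_s=\exp\int_0^sw\circ\Phi_{s'}\dd s'$. For a function $g$, let
$g_s=(g\circ\Phi_{-s})J_{-s}$ be the density of $(\Phi_s)_*(g\mu_n)$, and let
$\bar g=\int k(s)g_s\dd s$. Our new density is $G=\bar f$. It satisfies
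$G\le e^{C\delta n}$.

Since $\partial_sf_s=-\dv(f_sY)=-(\dv(fY))_s$, we have
\begin{equation}\label{eq:Bdiv}
B:=\dv(GY)=\overline{\dv(fY)}=\int k'(s)f_s\dd s,\qquad
\int\frac{B^2}G\le\cI(k),
\end{equation}
where the inequality is Cauchy--Schwarz. By \eqref{eq:Y} we also have
\begin{equation}\label{eq:divf}
\dv(fY)=Y\cdot\zeta-(h+w+2\lambda\tau)f .
\end{equation}

The perimeter does not bound $\cI(G)$, but it bounds the truncated quantity
\[
\cI^\omega(G)=\sup_{|X|\le\omega}\int(2X\cdot\nabla G-|X|^2G),\qquad
\omega=\delta^{1/4}h .
\]
We split the vector field $X$ into its components along $Y$ and orthogonal to
$Y$, and estimate the two contributions separately.

\emph{Component along $Y$.} Its contribution is at most
$(1+O(\delta))\int(Y\cdot\nabla G)^2/G$. Since $Y\cdot\nabla G=B-wG$ and
$\int wB=-\E_G(Y\cdot\nabla w)$,
\[
\int\frac{(Y\cdot\nabla G)^2}G\le\cI(k)+2\E_G(Y\cdot\nabla w)+\E_Gw^2 .
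\]
We have $w\circ\Phi_s=w-\kappa s+O(\delta)$, and $k$ is even. So the
contribution is at most $\cI(k)-2\kappa+\E_fw^2+C\eps^2+o(\cB)$.

\emph{Component orthogonal to $Y$.} Let $X\perp Y$ and $|X|\le\omega$. Put
$\|X\|^2=\int|X|^2G$. Let $X^s=\mathrm d\Phi_{-s}(X\circ\Phi_s)$ be the
pullback of $X$. The map $\mathrm d\Phi_s$ preserves $Y$, and it is an
isometry up to $O(|s|/h)$. Hence
\[
|X^s|\le(1+C/h)\,|X|\circ\Phi_s,\qquad
|X^s\cdot Y|\le C|s|h^{-1}|X|\circ\Phi_s .
\]
Also $|\nabla\ln J_s|\le C|s|$. Put $g=|\zeta|/h$, so that $\int g\le2$. The
component $\zeta^\perp$ of $\zeta$ orthogonal to $Y$ satisfies
$|\zeta^\perp|^2\le2g\mathsf x$. Changing variables and using
$\nabla f=\zeta-hfY$, we get
\[
\int X\cdot\nabla f_s\le\int(|X|\circ\Phi_s)
\Big[(1+C/h)\sqrt{2g\mathsf x}+C|s|(g+f)\Big].
\]
Average over $s$ and apply Cauchy--Schwarz:
\[
\int X\cdot\nabla G\le\big((1+C/h)\sqrt{2\cX}+C\eps\big)
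\Big(\int|X|^2\bar g\Big)^{1/2}+C\eps\|X\| .
\]
Now $yg=y\mathsf x/h^2+Y\cdot\zeta/h$. So \eqref{eq:divf} and
\eqref{eq:Bdiv} give
\[
(1-C\delta)\,\bar g\le C\bar{\mathsf x}/h^2+B/h+(1+C\delta)G .
\]
Multiply by $|X|^2$ and integrate. The first term contributes at most
$C\delta^{1/2}\cX$, and the second at most $\delta^{1/4}\|X\|\sqrt{\cI(k)}$.
Hence $\int|X|^2\bar g\le(1+o(1))\|X\|^2+o(\cB)$. It follows that
$2\int X\cdot\nabla G-\|X\|^2\le(\sqrt{2\cX}+C\eps)^2+o(\cB)$.

Adding the two contributions, we obtain, with $C$ independent of $\eps$,
\begin{equation}\label{eq:Bineq}
\cI^\omega(G)\le(\sqrt{2\cX}+C\eps)^2+\E_fw^2-2\kappa+\cI(k)+C\eps^2+o(\cB).
\end{equation}

\subsection{Step 5: Entropy}
We need a one-dimensional fact. Let $p$ be a compactly supported $C^1$
probability density on $\mathbb R$, and put $\mathsf m=\int(p'-hp)_+$. Then
\begin{equation}\label{eq:1d}
\max p\le h+\mathsf m,\qquad
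\mathsf H(p)\ge1-\ln h+\ln(1-1/h)-\mathsf m\,\frac{\ln h}h .
\end{equation}
The first bound is immediate. For the second, let $S=\max p$. Integrate
$p'\min\{\ln h,\ln(S/p)\}$ from $-\infty$ to a maximum point of $p$. This
gives
\[
S(1-1/h)\le h\big(\ln S+\mathsf H(p)\big)+\mathsf m\ln h .
\]
Now use $x\ge1+\ln x$ with $x=S(1-1/h)/h$.

Let $x_0\sim f\mu_n$ and $s\sim k$ be independent, and let $x=\Phi_s(x_0)$.
Then $x\sim G\mu_n$, and the conditional density of $s$ given $x$ is
$p_x(s)=k(s)f_s(x)/G(x)$. Equivalently,
\begin{equation}\label{eq:bayes}
\ln G(x)=\ln k(s)+\ln f(x_0)-\ln J_s(x_0)-\ln p_x(s).
\end{equation}
By \eqref{eq:divf},
\[
G\,(p_x'-hp_x)=k'f_s+k\big((w+2\lambda\tau)f-Y\cdot\zeta\big)_s .
\]
The negative part of $Y\cdot\zeta$ is at most $C\mathsf x/h$. So the quantity
$\mathsf m_x$ associated with $p_x$ satisfies
\begin{equation}\label{eq:mx}
\E\,\mathsf m_x\le\int|k'|+C\cB .
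\end{equation}
Since $k$ is even, $\E\ln J_s(x_0)=O(\eps^2)$. Also
$\E\ln f(x_0)=\ell+\ln h-\E_fT+o(1)$. Taking expectations in
\eqref{eq:bayes} and using \eqref{eq:1d}, we conclude that
\begin{equation}\label{eq:Cineq}
\Ent G\ge\ell+1-\E_fT-\mathsf H(k)-C\eps^2-o(\cB).
\end{equation}

\subsection{Step 6: Removing the Truncation}
Here $P_t$ is the semigroup of $\mu_n$. Let
$G'=(1-e^{-\delta n})G+e^{-\delta n}$. Then $\Ent G'\ge\Ent G-o(1)$ and
$\cI^\omega(G')\le\cI^\omega(G)$. Since $e^{-\delta n}\le G'\le e^{C\delta n}$,
estimate \eqref{eq:h2} gives
\[
|\nabla\ln P_tG'|\le\omega\sqrt{t_0/t}\qquad\text{for }t\le t_0:=C\sqrt\delta .
\]
We can write $\cI^\omega(g)=\int g\,c(|\nabla g|/g)$, where $c(x)=x^2$ for
$x\le\omega$ and $c(x)=2\omega x-\omega^2$ for $x>\omega$. The function $c$ is
convex and increasing. It satisfies $c(bx)\le b^2c(x)$ for $b\ge1$, and
$x^2\le\max\{1,x/\omega\}\,c(x)$. By \eqref{eq:h1} and Jensen's inequality,
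\[
\cI(P_tG')\le e^{Ct}\sqrt{t_0/t}\;\cI^\omega(G)\qquad(t\le t_0).
\]
Put $\tilde G=P_{t_0}G'$. Integrating
$\frac{\mathrm d}{\mathrm dt}\Ent P_tG'=-\cI(P_tG')$, we get
\begin{equation}\label{eq:Dineq}
\cI(\tilde G)\le(1+o(1))\,\cI^\omega(G),\qquad
\Ent\tilde G\ge\Ent G-o\big(1+\cI^\omega(G)\big).
\end{equation}

\subsection{Step 7: Absorbing the Errors}
We now show that $\cB=O(1)$. Since $\cB$ does not depend on $\eps$, we may fix
one value of $\eps$ for this purpose. Put $W=2\cX+\E_fw^2$. By \eqref{eq:A}
and \eqref{eq:Cineq},
\[
W+2\lambda\ell\le2\lambda\Ent G+C+o(\cB).
\]
By \eqref{eq:LSI} applied to $\tilde G$ $(\ast)$, together with
\eqref{eq:Dineq} and \eqref{eq:Bineq},
\[
2K\Ent G\le W+C\sqrt W+C+o(\cB).
\]
Because $K>\lambda$, these imply $W+\ell+\Ent G\le C+o(\cB)$.

Next, $\E_fr^2\le2\E_Gr^2+C\le C(1+\Ent G)$ by \eqref{eq:r}. By
\eqref{eq:anti}, the event $\{T>t\}$ has probability at most $Ce^{\ell-t}$
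under $f\mu_n$, so $\E_fT_+\le\ell+C$. Finally, \eqref{eq:Cineq} gives
$-\E_fT\le\Ent G+C+o(\cB)$. Altogether $\cB\le C+o(\cB)$, so $\cB=O(1)$.

Now let $\eps$ be arbitrary and small. We have $\cI^\omega(G)=O(1)$, and
$\|\nabla G\|_1\le1+\cI^\omega(G)$. So \eqref{eq:h1} gives
$\|\tilde G-G\|_1\to0$. Since $\E_f\tau^2\to0$ and
$\tau\circ\Phi_s=\tau+s+O(\delta)$, the mean $\E_G\tau^2$ tends to the
variance of $k$. The same holds for $\tilde G$, because
$|\cL(\tau^2)|\le C(1+r^2)$ and \eqref{eq:r} applies along the heat flow.

Combining \eqref{eq:A}, \eqref{eq:Bineq}, \eqref{eq:Cineq} and
\eqref{eq:Dineq}, we see that the terms $\cX$, $\E_fw^2$, $\E_fT$ and $\kappa$
cancel. What remains is
\[
\cF(\tilde G)\le\Delta-2\lambda\ell-4\lambda+\eps^{-2}
+\lambda\ln(2\pi e\eps^2)+\beta\eps^2+o_\eps(1).
\]
By Lemma \ref{lem:riccati}(4), this is the same as
\begin{equation}\label{eq:key}
\cF(\tilde G)\le\cE+\Delta-\Gamma-2\lambda\ell+o_\eps(1).
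\end{equation}

\section{Putting Everything Together: The Lower Bound and the Limit Shape}
\label{sec:together}

Proposition \ref{prop:mf} and \eqref{eq:key} give
\begin{equation}\label{eq:final}
\Delta\ge\Gamma+2\lambda\ell+(K-\lambda)\|G-G^\eps\|_1^2-o_\eps(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
We have $\Delta\le2h(\Lambda_n-h)+o(1)$ and $\ell\ge0$. So \eqref{eq:final}
yields $2h(\Lambda_n-h)\ge\Gamma-o(1)$. Since $\Lambda_n\le I_n(a)/a$,
Proposition \ref{prop:upper} completes the proof. It also shows that
$I_n(a)/a=\Lambda_n+o(1/h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By the last remark, the sets $A_n$ satisfy \eqref{eq:almost}, and
$\ell\to0$. Since $\Delta\le\Gamma+o(1)$, inequality \eqref{eq:final} gives
$\|G-G^\eps\|_1=o_\eps(1)$.

We use the random variables $x_0,s,x$ of Step 5, and read $o_\eps(1)$ in the
sense of convergence in probability. Because $\cB=O(1)$, the variable
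$r(x_0)$ is tight and $Z(\hu)(x_0)\to0$. The terms of \eqref{eq:bayes}
satisfy
\begin{align*}
\ln G(x)&\le-Q(x)-\ln\cZ+o_\eps(1),\\
\ln k(s)&=-s^2/(2\eps^2)-\tfrac12\ln(2\pi\eps^2)+o_\eps(1),\\
\ln f(x_0)&=\ln h-T(x_0)+o(1),\\
\ln J_s(x_0)&=o_\eps(1),\qquad\ln p_x(s)\le\ln h+o(1).
\end{align*}
The last bound comes from \eqref{eq:1d} and \eqref{eq:mx}.

By \eqref{eq:Z}, the first and second derivatives of $Q$ along the flow are
$Z(\sS\hu)+o(1)$ and $\langle\hu,\sS\hu\rangle+o(1)$. By Lemma
\ref{lem:riccati}(2), $\|\sS\hu-\eps^{-2}\hu\|_*$ is bounded as $\eps\to0$.
Hence $Q(x)=Q(x_0)+s^2/(2\eps^2)+o_\eps(1)$. Since $Z(\hu)(x_0)\to0$, formula
\eqref{eq:S} gives $Q(x_0)=q(x_0)+o_\eps(1)$. Substituting all of this into
\eqref{eq:bayes} and using Lemma \ref{lem:riccati}(3), we find
\[
T(x_0)-q(x_0)\ge t_*-o_\eps(1).
\]

The law of $x_0$ does not depend on $\eps$, and it is within $o(1)$ of
$\nu_n(\cdot\mid A_n)$ in total variation. So for each $\eta>0$, the set
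$A_n$ is contained in $\{T-q>t_*-\eta\}$ up to measure $o(a)$. By Lemma
\ref{lem:vol}, this larger set has measure $(e^\eta+o(1))a$, and its subset
$A_n^*$ has measure $(1+o(1))a$. Let $\eta\to0$.
\end{proof}

\section{The Other Direction: From Gaussian Fluctuations to Sets}
\label{sec:upper}

\begin{prop}\label{prop:upper}
We have $2h(I_n(a)/a-h)\le\Gamma+o(1)$.
\end{prop}

\begin{proof}
Fix $\eps$ and put $\tilde T=T-Q$. By the coarea formula and the Gaussian
tail of $r$, there is a regular value $\varrho_n\in[n^{0.01},2n^{0.01}]$ of
$r$ for which $\{r=\varrho_n\}$ has $\mu_n$-area $O(n^{-10})$.

On $\{r\le\varrho_n\}$, formulas \eqref{eq:Z} and \eqref{eq:Y} give,
uniformly,
\[
|\nabla\tilde T|-h=w+\lambda\tau-Y\cdot\nabla Q+o(1)
=Z(\lambda\hu-\sC\hu)+o(1).
\]
In particular, $\tilde T$ has no critical point there. Put
$\tilde Y=\nabla\tilde T/|\nabla\tilde T|$. The same formulas give
\[
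\nabla^2\tilde T(\tilde Y,\tilde Y)
=\lambda-\kappa-\langle\hu,\sS\hu\rangle+o(1)
=\lambda-\langle\hu,\sC\hu\rangle+o(1).
\]
Since $L_{\nu_n}=\cL-\nabla T\cdot\nabla$, equation \eqref{eq:T} and Lemma
\ref{lem:riccati}(1) give
\[
-2L_{\nu_n}\tilde T=|\nabla\tilde T|^2+h^2+2\lambda\tilde T+2\tr\sS
-\beta Z(\hu)^2+o(1).
\]
Combining the three formulas, we obtain
\begin{multline}\label{eq:mc}
2|\nabla\tilde T|\,(-\dv_{\nu_n}\tilde Y-h)
=Z(\sC\hu-\lambda\hu)^2-\beta Z(\hu)^2\\
+2\lambda\tilde T+2\tr\sS+2\lambda-2\langle\hu,\sC\hu\rangle+o(1).
\end{multline}

Let $E=\{\tilde T>t_n\}\cap\{r<\varrho_n\}$. The volume of $E$ is continuous
in $t_n$. By Lemma \ref{lem:vol}, we can choose $t_n\to t_Q$ so that
$\nu_n(E)=a$ exactly. On $E$ the function $e^{-T}$ is bounded. So the part of
$\partial E$ lying in $\{r=\varrho_n\}$ has $\nu_n$-area $O(an^{-9})$. The
divergence theorem now gives
\[
\nu_n^+(E)=-\int_E\dv_{\nu_n}\tilde Y\dd\nu_n+O(an^{-9}).
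\]

It remains to average \eqref{eq:mc} over $E$. By Lemma \ref{lem:vol}, the
mean of $\tilde T$ tends to $t_Q+1$, and $Z(\hu)\to0$ in $L^2$. The mean of
$r^2$ is bounded uniformly in $\eps$, because $t_Q$ is bounded. By Lemma
\ref{lem:riccati}(2), the first term of \eqref{eq:mc} therefore has mean
$o_\eps(1)$, and $\langle\hu,\sC\hu\rangle=\eps^{-2}+o_\eps(1)$. Thus
\[
2h\Big(\frac{\nu_n^+(E)}a-h\Big)
=2\lambda t_Q+2\tr\sS+4\lambda-2\eps^{-2}+o_\eps(1)=\Gamma+o_\eps(1),
\]
by parts (3) and (4) of Lemma \ref{lem:riccati}. Let $\eps\to0$.
\end{proof}

\section*{Appendix A: Proof of Theorem \ref{thm:cube}}

We regard functions on $[0,1]^n$ as coordinatewise even functions on
$(\mathbb R/2\mathbb Z)^n$, and let $\cH$ consist of even functions. All the
constructions above preserve evenness. The cube and the torus have the same
profile, by reflection and symmetrization \cite[Remark 2.4]{Milman}.

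\subsection*{Appendix A-1. The Extremizer}
After adding a constant to $u$, equation \eqref{eq:EL} becomes
$u''+\frac12u'^2+\lambda u=0$. Let $u$ be a strictly decreasing Neumann
solution on an interval. We first show that the Neumann spectral gap
$\lambda_1$ of $L_\mu=\partial^2+u'\partial$ exceeds $\lambda$.

Let $g>0$ be the derivative of an increasing first eigenfunction. Then
$L_\mu g+u''g=-\lambda_1g$. Differentiating the equation for $u$ shows that
$g_0=|u'|e^{-u/3}$ satisfies
\[
L_\mu g_0+u''g_0=-\big(\lambda+\tfrac29u'^2\big)g_0 .
\]
Both functions vanish at the endpoints. Therefore
\[
(\lambda_1-\lambda)\int gg_0\dd\mu=\frac29\int u'^2gg_0\dd\mu>0 .
\]

Uniqueness follows from monotonicity of the period, a classical device
\cite{Chicone}. Rescale so that $\lambda=1$, and put $v=e^{u/2}$, which solves
$v''+v\ln v=0$. Its nonconstant positive periodic orbits are parametrized by
their maximum $\varsigma\in(1,\sqrt e)$. The half-period tends to $\pi$ as
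$\varsigma\to1$. It tends to $\infty$ as $\varsigma\to\sqrt e$, where the
orbit is $e^{1/2-x^2/4}$. If its derivative in $\varsigma$ vanished, then
$\partial_\varsigma u$ would be a Neumann eigenfunction of $-L_\mu$ with
eigenvalue $\lambda$, which we have excluded. So for each $\lambda>\pi^2$
there is exactly one decreasing solution on $[0,1]$. It depends continuously
on $\lambda$, and tends to a constant as $\lambda\downarrow\pi^2$.

Minimizers of $I-2\lambda D$ exist and are smooth and positive
\cite{Rothaus}. They are nonconstant for $\lambda>\pi^2$. They are also
monotone: if a solution has $j\ge2$ monotone pieces, then $u(x/j)$ has the
same entropy and smaller Fisher information. So the only minimizers are $\mu$
and its reflection. By \eqref{eq:gs}, inequality \eqref{eq:LSI} holds with
$\lambda$ in place of $K$. Minimality gives
$D(\mu\|\nu)\ge D(m\|\nu)-I(m\|\nu)/(2\lambda)$ for all $m$, so
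$D(\mu\|\nu)\to\infty$ as $\lambda\to\infty$. Hence every $\alpha>0$ occurs.

\subsection*{Appendix A-2. A One-Sided Log-Sobolev Inequality}
Let $b_0=\max|u'|$, and fix $b$ with $b_0<b<\max(|u'(x)|+|u'(1-x)|)$. Define
the convex functional
\[
\cN_b(G)=\sum_i\int(\partial_iG-bG)_+ .
\]
We claim that there is $K>\lambda$ such that, for all $n$ and $G\ge0$,
\begin{equation}\tag{A.1}\label{eq:one}
2K\Ent G\le\cI(G)+\cN_b(G).
\end{equation}
By tensorization of entropy, it suffices to take $n=1$. Suppose that
probability densities $G_j$ violate \eqref{eq:one} with $K_j\downarrow\lambda$.
In one dimension, $\Ent G\le C+\ln(1+\cI(G))$, so $\cI(G_j)$ is bounded. Along
a subsequence, $\sqrt{G_j}$ converges uniformly and weakly in $H^1$. The limit
density $G$ has $\cN_b(G)=0$, and $G\mu$ is a minimizer. The choice of $b$
excludes the reflection of $\mu$, so $G=1$. Then
\[
\Ent G_j\le(2+o(1))\,\mathrm{Var}_\mu\sqrt{G_j}
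\le(1+o(1))\,\cI(G_j)/(2\lambda_1).
\]
This contradicts $\lambda_1>\lambda$.

\subsection*{Appendix A-3. Monotone Sets}
Call $A$ monotone if $\one_A$ is nonincreasing in every coordinate. Decreasing
rearrangement in each coordinate preserves volume and does not increase
perimeter. So monotone sets satisfying \eqref{eq:almost} exist. For such
sets, we check that the term $\cN_b$ is $o(1)$ at the three points marked
$(\ast)$. The proofs of Theorems \ref{thm:profile} and \ref{thm:shape} then
apply, with \eqref{eq:one} in place of \eqref{eq:LSI}. Fix
$b_0<b_1<b_2<b$.

\emph{Lemma \ref{lem:macro}.} The density of $m$ with respect to $\nu_n$ is
monotone. So its density with respect to $\mu_n$ has $\cN_{b_0}=0$.

\emph{Step 7.} The function $P_t\one_A$ is monotone, and
\[
2\varphi|\partial_i\varphi|-(b_1-b_0)\varphi^2
\le|\partial_i\varphi|^2/(b_1-b_0).
\]
Hence $\cN_{b_1}(f)\le C/(\delta^2n)\to0$. The flow acts on each coordinate
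separately, so
\[
\partial_if_s=(1+O(1/h))(\partial_if)_s+O(1/h)f_s .
\]
For the semigroup of $\mu_n$, the function $\partial_iP_tg$ solves the heat
equation with the bounded potential $u''(x_i)$, and it vanishes for
$x_i\in\{0,1\}$. The maximum principle gives
$\partial_iP_tg\le e^{Ct}P_t(\partial_ig)_+$. By convexity,
$\cN_{b_2}(\tilde G)\to0$.

\emph{Proposition \ref{prop:mf}, applied to $\tilde G$.} Here
$F=\varphi_1^2\tilde G/G^\eps$. Along the relevant trajectories,
$\|\nabla X\|\le C$ and $|\partial_iX|\le Cn^{-1/2}$. Hence
\[
\partial_i(F\circ\Psi)\le(\partial_iF+Cn^{-1/2}|\nabla F|)\circ\Psi .
\]
Recall that $|\nabla\ln\tilde G|\le\omega=o(\sqrt n)$. On the support of $F$
we also have $|\partial_i\ln G^\eps|\le Cn^{-1/2}$. Writing $\varphi_1'$ for
the derivative in $r$, we get
\[
\partial_iF+Cn^{-1/2}|\nabla F|\le
\frac{\varphi_1^2(\partial_i\tilde G+o(1)\tilde G)
+Cn^{-1/2}\varphi_1|\varphi_1'|\,\tilde G}{G^\eps}.
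\]
Since $\varphi_1$ is smooth and nonnegative, $\varphi_1'^2\le C\varphi_1$.
Thus, for fixed $\eta>0$,
\[
\big(Cn^{-1/2}\varphi_1|\varphi_1'|-\eta\varphi_1^2\big)_+=O(n^{-3/2}).
\]
Summing over $i$ gives
$\cN_b(F\circ\Psi)\le C\cN_{b_2}(\tilde G)+O(n^{-1/2})\to0$.

\subsection*{Appendix A-4. Minimizers Are Monotone}
This last step is a standard nodal domain argument. Reflect a minimizer to
the torus, where it is again a minimizer. The regular part $\Sigma$ of its
boundary is real analytic, and the singular set has zero capacity. The second
variation
\[
\int_\Sigma(|\nabla\phi|^2-|\mathrm{II}|^2\phi^2)
\]
is nonnegative on functions of mean zero \cite{Morgan,MR}.

If $\Sigma$ were disconnected, a locally constant test function would force
its mean curvature to vanish. By concavity of the profile, this would give
$I_n(a)=I_n(1/2)=1$ \cite{Hadwiger}, whereas $I_n(a)\to0$. So $\Sigma$ is
connected for large $n$.

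The $i$-th component $N_i$ of the unit normal is a bounded Jacobi field, and
it is odd in $x_i$. If it changed sign in $\{0<x_i<1\}$, it would have at
least four nodal domains. Its restrictions to two of them combine into a
nonzero function $\phi$ with mean zero and zero second variation. Then
$\Delta_\Sigma\phi+|\mathrm{II}|^2\phi$ is constant, so $\phi$ is analytic.
But $\phi$ vanishes on an open set, which is a contradiction. Hence each
$N_i$ has one sign in the cube, and the minimizer is monotone after
reflections. \qed

\section*{Appendix B: Proof of Proposition \ref{prop:nohalf}}

First, $v_t\ne0$ for every $t$. Otherwise $\hu$ would be an eigenfunction of
$\sA$. By \eqref{eq:EL}, $|\nabla u|^2$ would then be an affine function of
$u$. It vanishes at both the maximum and the minimum of $u$, so $u$ would be
constant.

Let $x,y\sim\mu_n$ be independent, and obtain $x',y'$ by exchanging their last
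$\lfloor n/2\rfloor$ coordinates. If $x,y\in H$, then $x'\in H$ or $y'\in H$.
Condition on the event that $|T|\le L$ at all four points. By Stone's
theorem, this event has probability of order $n^{-3/2}$. Given one of the four
points, its probability is $O(1/n)$. So each point has conditional law at most
$C\sqrt n\,\one_{\{|T|\le L\}}\mu_n\le C'\nu_n/a$.

By Stone's theorem again, the conditional law has the following limit. The
four values of $T$ are uniformly distributed on
$\{t_1+t_2=t_3+t_4\}\cap[-L,L]^4$. Independently of them, the fields $Z$ at
$x,y$ are $U_0\pm(U_1+U_2)$, and those at $x',y'$ are $U_0\pm(U_1-U_2)$. Here
$U_0,U_1,U_2$ are independent copies of one half of the Gaussian field
conditioned on $Z(\hu)=0$. Therefore
\[
q(x)+q(y)-q(x')-q(y')\ \Longrightarrow\
\frac8\pi\int_0^\infty\frac{t^2}{R(t)}\,U_1(v_t)U_2(v_t)\dd t .
\]
The limit is symmetric. It has positive variance, since $v_t$ is nonzero and
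orthogonal to $\hu$. So it is negative with positive probability.

For large fixed $L$, it follows that with probability bounded below we have
$x,y\in A_n^*$ and $x',y'\notin A_n^*$. On that event, one of the four points
lies in $H\triangle A_n^*$. Hence $\nu_n(H\triangle A_n^*)\ge ca$. \qed

\section*{Appendix C: Proof of Proposition \ref{prop:generic}}

If Condition \ref{cond} holds, then \eqref{eq:gs} with $m=\nu$ gives
$\theta<2\lambda\alpha$, so $\lambda>K_{LS}(\nu)$.

\emph{Openness.} Up to an additive constant in $u$, equation \eqref{eq:EL} is
$L_\nu u+\frac12|\nabla u|^2+\lambda u=0$. Its linearization in $u$ is
$L_\mu+\lambda$. This operator is invertible, because the spectral gap of
$\mu$ is at least $K>\lambda$. By the implicit function theorem, the solution
persists for nearby $(V,\lambda)$. The inequality $K_{LS}(\mu)>\lambda$
persists by the Holley--Stroock lemma \cite{HS}.

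\emph{Density.} Let $\lambda>K_{LS}(\nu)$ lie outside the spectrum of
$-L_\nu$. A minimizer $\mu=e^u\nu$ of $I-2\lambda D$ exists, and $u$ is smooth
\cite{Rothaus}. The minimum is negative, so $u$ is nonconstant. By
\eqref{eq:gs}, $K_{LS}(\mu)\ge\lambda$.

Now keep $\mu$ fixed, and read \eqref{eq:EL} as an equation for $u$, namely
$L_\mu u-\frac12|\nabla u|^2+\lambda u=\mathrm{const}$. Its linearization is
$L_\nu+\lambda$, which is invertible. So for $\lambda'<\lambda$ close to
$\lambda$ there is a solution $u_1$ close to $u$. After normalization,
$\nu'=e^{-u_1}\mu$ is close to $\nu$ in $C^\infty$. Since
$K_{LS}(\mu)>\lambda'$, the pair $(\nu',\lambda')$ satisfies Condition
\ref{cond}. \qed

\begin{thebibliography}{99}
\bibitem{ADG} L.~Ambrosio, S.~Di Marino, and N.~Gigli. Perimeter as relaxed
Minkowski content in metric measure spaces. \emph{Nonlinear Anal.}, 153, 2017.
\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao. On deviations of the sample mean.
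\emph{Ann. Math. Statist.}, 31, 1960.
\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry
of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BL} D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality
for an infinite dimensional diffusion generator. \emph{Invent. Math.}, 123,
1996.
\bibitem{Barthe} F.~Barthe. Extremal properties of central half-spaces for
product measures. \emph{J. Funct. Anal.}, 182, 2001.
\bibitem{Bolthausen} E.~Bolthausen. Laplace approximations for sums of
independent random vectors. \emph{Probab. Theory Related Fields}, 72, 1986.
\bibitem{Borell} C.~Borell. The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.}, 30, 1975.
\bibitem{Caffarelli} L.~Caffarelli. Monotonicity properties of optimal
transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.},
214, 2000.
\bibitem{Carlen} E.~Carlen. Superadditivity of Fisher's information and
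logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 101, 1991.
\bibitem{Chicone} C.~Chicone. The monotonicity of the period function for
planar Hamiltonian vector fields. \emph{J. Differential Equations}, 69, 1987.
\bibitem{DGR} M.~G. Delgadino, R.~S. Gvalani, and M.~Rosenzweig. The
mean-field limit of the log Sobolev constant. arXiv:2612.41399.
\bibitem{Glaudo} F.~Glaudo. On the isoperimetric profile of the hypercube.
2024.
\bibitem{Hadwiger} H.~Hadwiger. Gitterperiodische Punktmengen und
Isoperimetrie. \emph{Monatsh. Math.}, 76, 1972.
\bibitem{HS} R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and
stochastic Ising models. \emph{J. Statist. Phys.}, 46, 1987.
\bibitem{Ledoux} M.~Ledoux. A simple analytic proof of an inequality by
P.~Buser. \emph{Proc. Amer. Math. Soc.}, 121, 1994.
\bibitem{LNSS} M.~Lewin, P.~T. Nam, S.~Serfaty, and J.~P. Solovej. Bogoliubov
spectrum of interacting Bose gases. \emph{Comm. Pure Appl. Math.}, 68, 2015.
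\bibitem{Milman} E.~Milman. Isoperimetric inequalities on slabs with
applications to cubes and Gaussian slabs. arXiv:2403.06602.
\bibitem{Morgan} F.~Morgan. Regularity of isoperimetric hypersurfaces in
Riemannian manifolds. \emph{Trans. Amer. Math. Soc.}, 355, 2003.
\bibitem{MR} F.~Morgan and M.~Ritor\'e. Isoperimetric regions in cones.
\emph{Trans. Amer. Math. Soc.}, 354, 2002.
\bibitem{OpenAI} OpenAI. The isoperimetric conjecture for the cubic flat
three-torus. Preprint, github.com/openai/math, 2026.
\bibitem{Rothaus} O.~S. Rothaus. Logarithmic Sobolev inequalities and the
spectrum of Schr\"odinger operators. \emph{J. Funct. Anal.}, 42, 1981.
\bibitem{Stone} C.~Stone. A local limit theorem for nonlattice
multi-dimensional distribution functions. \emph{Ann. Math. Statist.}, 36,
1965.
\bibitem{ST} V.~N. Sudakov and B.~S. Tsirel'son. Extremal properties of
half-spaces for spherically invariant measures. \emph{J. Soviet Math.}, 9,
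1978.
\bibitem{Wang} S.~Wang. Uniform log-Sobolev inequalities for mean field
particles with flat-convex energy. arXiv:2408.03283.
\bibitem{Yu1} L.~Yu. Large deviations principle for isoperimetry and its
equivalence to nonlinear log-Sobolev inequalities. arXiv:2510.04030.
\bibitem{Yu2} L.~Yu. Sharp small-volume isoperimetry from log-Sobolev
inequalities. arXiv:2609.23537.
\bibitem{Yu3} L.~Yu. Dimension-free isoperimetry near Gaussian contact points.
arXiv:2610.18351.
\end{thebibliography}
\end{document}
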